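# LARGE FUNDAMENTAL GROUPS IN COVERS OF LINEAR DEGREE

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $L$ be a hyperbolic link in a compact orientable 3-orbifold. We show that, for every sufficiently large $n$, the orbifold with a singularity of order $n$ along $L$ has a manifold cover of degree $O(n)$ whose fundamental group surjects onto a free group of rank $n$. This growth rate is optimal. More generally, every sufficiently long Dehn filling of a cusped hyperbolic 3-orbifold has a manifold cover with a non-abelian free quotient, whose degree is at most a constant times the product of the lengths of the filling classes. For closed hyperbolic 3-manifolds of bounded volume, this gives a form of the virtual Haken theorem in which the degree is polynomial in the reciprocal of the systole.

## 1. Introduction

A group is *large* if one of its finite index subgroups maps onto a non-abelian free group. By the work of Agol [2] and Wise [30], every finite-volume hyperbolic 3-orbifold has large fundamental group. Their theorems give no estimate of the index. In this paper, we bound it throughout the family of Dehn fillings of any given cusped orbifold.

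Let $O$ be a compact orientable 3-orbifold, possibly a manifold, and let $L$ be a non-empty link in its interior that misses the singular locus. We call $L$ *hyperbolic* if the interior of $O-L$ has a complete finite-volume hyperbolic structure. Write $O(L,n)$ for the result of giving $L$ singularity order $n$.

Building on Cooper, Long and Reid [9], Lackenby [21, Theorem 3.6] proved that if $K$ is a hyperbolic knot, then $\pi_1(O(K,n))$ is large for infinitely many $n$. He asked whether, for knots in $S^3$, this holds for all but finitely many $n$, and pointed out that the difficulty lies with prime $n$. For hyperbolic knots, Agol's theorem answers this, since $O(K,n)$ is eventually hyperbolic. Our main result is a sharp quantitative version.

**Theorem 5.1.** *Let $L$ be a hyperbolic link in a compact orientable 3-orbifold $O$. There is a constant $C$ such that, for every $n\ge C$, the orbifold $O(L,n)$ has a manifold cover of degree at most $Cn$ whose fundamental group surjects onto the free group of rank $n$.*

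Only the constant can be improved. The degree of any manifold cover of $O(L,n)$ is a multiple of $n$, and a cover of degree $O(n)$ has a fundamental group with $O(n)$ generators. When $O=S^3$ and $n$ is prime, nothing is gained by allowing orbifold covers: the group $\pi_1(S^3(L,n))$ is generated by elements of order $n$, so it has no proper subgroup of index less than $n$.

The method applies to all long Dehn fillings. Let $X$ be a compact orientable 3-orbifold whose interior has a complete finite-volume hyperbolic structure. Let $T_1,\dots,T_k$ be some of its toral boundary components, with $k\geq 1$, and fix a norm on each $H_1(T_i;\mathbb R)$. For non-zero classes $\alpha_i\in H_1(T_i;\mathbb Z)$, let $X(\alpha_1,\dots,\alpha_k)$ be the Dehn filling that kills them. If $\alpha_i$ is $m$ times a primitive class, the $i$th core curve has singularity order $m$.

**Theorem 5.2.** *There is a constant $C$ such that, whenever $\|\alpha_i\|\ge C$ for all $i$, the filling $X(\alpha_1,\dots,\alpha_k)$ has a manifold cover of degree at most $C\prod_i\|\alpha_i\|$ whose fundamental group surjects onto a free group of rank at least $\max_i\|\alpha_i\|$.*

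The product is needed, as one sees by taking pairwise coprime multiples of fixed primitive classes. For the next statement, fix a positive $\epsilon<1$ below the Margulis constant.

**Corollary 5.3.** *For each $v$ there is a constant $C(v)$ with the following property. Let $M$ be a closed orientable hyperbolic 3-manifold of volume at most $v$, and let $\ell_1,\dots,\ell_m$ be the lengths of its primitive closed geodesics shorter than $\epsilon$. Then $\pi_1(M)$ has a subgroup of index at most $C(v)(\ell_1\cdots\ell_m)^{-1/2}$ that surjects onto $\mathbb Z*\mathbb Z$.*

Here $m$ is bounded in terms of $v$, so the bound is polynomial in the reciprocal of the systole. We do not compute the constants in any of these results.

The proofs have two parts. In §2, we map $\pi_1(X)$ onto a virtually free group while controlling the cusp subgroups. In §3 and §4, we prove the corresponding theorem for virtually free groups. Abelian covers allow us to multiply the lengths of the curves that are to be filled, but this cannot reach prime $n$. We therefore develop a cut-and-paste operation that adds to these lengths. Agol's theorem is still used, but only for finitely many groups, which do not depend on the filling.

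Several earlier papers construct covers for families of fillings. Cooper and Long [8] showed that most fillings of a non-fibred atoroidal Haken manifold with torus boundary are virtually Haken. Cooper and Walsh [10] found infinitely many virtually Haken fillings of fibred knot exteriors. Dunfield and Thurston [14] treated most fillings of a manifold that has a Seifert fibred filling with hyperbolic base. We know of no earlier polynomial bound that holds for every hyperbolic knot and all large $n$. For Fuchsian groups, Edmonds, Ewing and Kulkarni [16] found torsion-free subgroups of index at most twice the least common multiple of the torsion orders. Jones and Reid [20] showed that no universal factor works for Kleinian groups.

Some of our tools are also borrowed. The splitting in §2 comes from the method of Culler and Shalen [12]. Lubotzky [22] used a splitting together with a finite quotient to obtain a virtually free quotient, and the induction on height is that of Agol, Groves and Manning [2, Appendix]. The joins in §3 are a variant of the composition of coset diagrams used by Higman, Conder and Stothers; see [23].

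## 2. Virtually free quotients

Let $X$ and $T_1,\dots,T_k$ be as above. Put $G=\pi_1(X)$ and $P_i=\pi_1(T_i)$. This section is devoted to the following theorem.

**Theorem 2.1.** *Let $\gamma_i\in P_i$ be primitive, for $1\le i\le k$. Then $G$ has a quotient $V$, which is virtually free and not virtually cyclic, such that:*

1. *each $\gamma_i$ has infinite order in $V$;*
2. *the images $E_i$ of the $P_i$ are pairwise non-conjugate maximal virtually cyclic subgroups;*
3. *every finite subgroup of $G$ injects into $V$.*

We begin with a splitting. An automorphism of a tree is a *translation* if it fixes no point.

**Lemma 2.2.** *The group $G$ acts cocompactly and without inversions on a simplicial tree $S$, with finitely generated vertex stabilisers, so that each $\gamma_i$ is a translation. Moreover, there are $x,y\in G$ such that $x$, $y$ and $[x,y]$ are translations.*

*Proof.* Let $\rho\colon G\to \mathrm{PGL}(2,\mathbb C)$ be the holonomy of the complete structure. Let $f_i$ be the regular function on $\mathrm{Hom}(G,\mathrm{PGL}(2,\mathbb C))$ obtained by evaluating $\mathrm{tr}^2/\det$ at $\gamma_i$. By the hyperbolic Dehn surgery theorem [28, 13], the orbifolds $X(n\gamma_1,\dots,n\gamma_k)$ are hyperbolic for large $n$, and they give representations $\rho_n\to\rho$ with $f_i(\rho_n)=4\cos^2(\pi/n)$.

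Some irreducible component of the algebraic set $\{f_1=\dots=f_k\}$ contains infinitely many $\rho_n$, and hence contains $\rho$. In it, choose an irreducible curve through $\rho$ on which $f_1$ is non-constant, and let $\mathbb F$ be its function field. The tautological representation $G\to\mathrm{PGL}(2,\mathbb F)$ is faithful, because it specialises to $\rho$.

Choose a discrete valuation of $\mathbb F$ at which $f_1$ has a pole, and let $S'$ be the barycentric subdivision of the associated Bruhat–Tits tree. Every $f_i$ has a pole there, so every $\gamma_i$ is a translation of $S'$. Stabilisers of ends are soluble, and $G$ is not virtually soluble, so $G$ preserves no end or pair of ends. It therefore contains a free group of rank two whose non-trivial elements are translations [11]. This supplies $x$ and $y$.

Since $G$ is finitely presented, Dunwoody's resolution [15] gives a cocompact $G$-tree $S$ with finitely generated stabilisers and an equivariant map $S\to S'$. A translation of $S'$ is then a translation of $S$. $\square$

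Suppose that a normal subgroup $N$ of $G$ meets every vertex stabiliser $G_v$ in a finite index subgroup. Let $N^\circ$ be generated by all the groups $N\cap G_v$, and set $V(N)=G/N^\circ$. As $N^\circ$ is generated by elements with fixed points, $N^\circ\backslash S$ is a tree. The group $V(N)$ acts on it cocompactly, with finite vertex stabilisers $G_v/(N\cap G_v)$. So $V(N)$ is virtually free. The kernel of $V(N)\to G/N$ acts freely, and is therefore torsion-free.

**Lemma 2.3.** *There is a torsion-free finite index normal subgroup $N_0$ of $G$ such that $V_0=V(N_0)$ is not virtually cyclic and each $\gamma_i$ has infinite order in $V_0$.*

*Proof.* For each $g\in\{\gamma_1,\dots,\gamma_k,x,y,[x,y]\}$, choose a vertex $v$ on its axis and consider the segment $[v,g^2v]$. If $w$ and $hw$ are distinct vertices of this segment, then $h\notin G_w$. Finitely generated subgroups of $G$ are separable [2, 30]. So we may choose $N_0$ torsion-free, with $h\notin N_0G_w$ in each of these finitely many cases.

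The segments then embed in $N_0^\circ\backslash S$. In that tree, $d(v,g^2v)=2d(v,gv)>0$, and so $g$ is a translation. Finally, $V_0$ is not virtually cyclic, because in a virtually cyclic group the commutator of two elements of infinite order has finite order. $\square$

The image of $P_i$ in $V_0$ need not be maximal. To remedy this, we use group-theoretic Dehn filling.

Recall that a family $\mathcal Q$ of subgroups is *almost malnormal* if, for $Q,Q'\in\mathcal Q$, the group $Q\cap gQ'g^{-1}$ is finite unless $Q=Q'$ and $g\in Q$. The peripheral family of a relatively hyperbolic group is almost malnormal. Conversely, a hyperbolic group is hyperbolic relative to any finite almost malnormal family of quasiconvex subgroups [5, Theorem 7.11].

Let $W$ be hyperbolic relative to $\mathcal Q$. A *filling* is the quotient of $W$ by the normal closure of subgroups $N_Q\lhd Q$. A statement holds for *deep finite fillings* if it holds whenever each $N_Q$ has finite index and lies in a certain fixed finite index subgroup of $Q$. We need four known results.

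**(F1)** [26, Theorem 1.1]. If the $N_Q$ avoid a certain finite set of non-trivial elements, then the groups $Q/N_Q$ embed in the filling, which is hyperbolic relative to them. One may also require any prescribed finite subset of $W$ to inject.

**(F2)** [17, Theorem 2]. If $W$ is virtually compact special, then its deep finite fillings are hyperbolic and virtually compact special. For hyperbolic $W$, this is Wise's malnormal special quotient theorem [30, 3].

**(F3)** [18, Proposition 4.5]. If the groups in $\mathcal Q$ are finitely generated and virtually abelian, then a relatively quasiconvex subgroup $H$ has quasiconvex image in deep finite fillings. The cited result asks that the filling be sufficiently long and $H$-wide. Deep finite fillings have these properties, because every subgroup of each $Q$ is separable.

**(F4)** [2, Appendix]. A quasiconvex subgroup $H$ of a hyperbolic group $W$ has a *height*, which is a non-negative integer that vanishes exactly when $H$ is finite. Suppose that $H$ is infinite and $W$ is residually finite. Then there is a finite almost malnormal family $\mathcal Q$ of quasiconvex subgroups, each virtually conjugate into $H$, such that in deep finite fillings the image of $H$ is quasiconvex and has smaller height.

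Call a quotient $W$ of $G$ *admissible* if $G\to V_0$ factors through $W$, and the images of $P_1,\dots,P_k$ in $W$ form an almost malnormal family $\mathcal P$ of $k$ two-ended groups.

**Proposition 2.4.** *Every finitely generated subgroup $H$ of $\ker(G\to V_0)$ has finite image in some admissible quotient.*

*Proof.* We first fill geometrically. Consider a cusp group whose image in $V_0$ is infinite, such as $P_i$. This image is two-ended. So the cusp is a torus or a pillow, and its group contains a parabolic element that dies in $V_0$. Fill each such cusp along a high power of that element. By [13], we obtain a finite-volume hyperbolic orbifold, with fundamental group $W_1$, say. The image of $P_i$ is the stabiliser of a geodesic covering the $i$th core curve. Hence $W_1$ is admissible. It is virtually compact special [2, 30].

The image $H_1$ of $H$ in $W_1$ is geometrically finite, and hence relatively quasiconvex. For otherwise, by tameness [1, 6] and the covering theorem [7], a finite index subgroup of $H_1$ would be the kernel of a map from a finite index subgroup of $W_1$ onto $\mathbb Z$. This would make $V_0$ virtually cyclic.

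We next make a general observation. Let $W$ be admissible and virtually compact special. Suppose that it is hyperbolic relative to both $\mathcal Q$ and $\mathcal Q\cup\mathcal P$, and that each member of $\mathcal Q$ has finite image in $V_0$. Then deep finite fillings of $(W,\mathcal Q)$ are admissible, hyperbolic and virtually compact special. Indeed, the last two properties are (F2). We may take the $N_Q$ inside the kernel of $W\to V_0$. By residual finiteness, they may also be made to avoid any given finite set of non-trivial elements. Admissibility then follows from (F1), applied to $\mathcal Q\cup\mathcal P$ with trivial kernels in the members of $\mathcal P$.

Apply this to $W_1$, with $\mathcal Q$ its family of cusp groups, which may be empty. We may adjoin $\mathcal P$ to the peripheral structure because it consists of non-conjugate maximal elementary loxodromic subgroups [25]. Using (F3), we obtain an admissible quotient $W_2$ that is hyperbolic and virtually compact special, and in which $H$ has quasiconvex image.

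If this image is infinite, take $\mathcal Q$ from (F4). Its members have finite image in $V_0$, since they are virtually conjugate into the image of $H$. The members of $\mathcal P$ map to $V_0$ with finite kernel. So $\mathcal Q\cup\mathcal P$ is an almost malnormal family of quasiconvex subgroups, and the observation applies again. The height decreases, and after finitely many repetitions the image of $H$ is finite. $\square$

*Proof of Theorem 2.1.* Let $H$ be generated by the groups $N_0\cap G_v$, where $v$ runs over representatives for the vertex orbits of $S$. Let $W=G/N$ be given by Proposition 2.4. Every $G_v$ has finite image in $W$, so we may set $V=V(N)$. There are surjections $V\to W\to V_0$. Hence $V$ is not virtually cyclic and (1) holds. Since $N^\circ\le N_0$, we also have (3).

The infinite abelian group $E_i$ lies in a maximal virtually cyclic subgroup $E$ of $V$, namely the stabiliser of its axis. The kernel of $E\to W$ is finite, because the image is infinite. It is also torsion-free, and so it is trivial. The image of $E$ contains that of $P_i$ with finite index, so these images are equal by almost malnormality. Thus $E=E_i$. The $E_i$ are pairwise non-conjugate because their images in $W$ are. $\square$

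## 3. Cutting and pasting

In this section and the next, $V$ is any finitely generated virtually free group that is not virtually cyclic. The subgroups $E_1,\dots,E_k$ are infinite, abelian and pairwise non-conjugate, and each is maximal among virtually cyclic subgroups.

We write $E_i$ additively. As it is the product of $\mathbb Z$ and a finite group, there is a homomorphism $s\colon E_i\to\mathbb Z$ such that $|s(\beta)|=[E_i:\mathbb Z\beta]$ for every $\beta$ of infinite order. Fix one, and call $s(\beta)$ the *size* of $\beta$.

Let $V$ act cocompactly, with finite stabilisers, on a locally finite tree $T$. After subdividing, we may orient the edges invariantly and assume that all translation lengths are even. The group $E_i$ is the full stabiliser of its axis $A_i$, and it does not reverse this axis, being abelian. Orient $A_i$ so that elements of positive size move forwards.

A *line of type $i$* is a translate of $A_i$. Each edge lies on finitely many lines. Distinct lines have no common end, since the action is proper. Hence the overlaps of distinct lines have bounded length.

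A *$V$-cover* is a graph $Z$ with a free $V$-action and an equivariant finite-sheeted covering map $Z\to T$. Thus $Z=\Omega\times T$, where $\Omega$ is the finite $V$-set of sheets, and $\deg Z=|\Omega|$. The quotient $\Gamma(Z)=V\backslash Z$ is a finite graph, possibly disconnected. The fundamental groups of its components are the stabilisers of sheets. Its Euler characteristic is $-\kappa\deg Z$, where $\kappa>0$ depends only on $V$.

A *strand* is a lift of a line to $Z$. A *circuit* is a $V$-orbit of strands, which we view as an oriented closed curve in $\Gamma(Z)$. Circuits of type $i$ correspond to $E_i$-orbits in $\Omega$, via the strands $\{\omega\}\times A_i$. The stabiliser in $E_i$ of a point of such an orbit is infinite cyclic. Its generator of positive size is the *period* $\beta(c)$ of the circuit $c$.

Put $|c|=s(\beta(c))$. This is the number of strands of $c$ over any one line of type $i$. In particular, for each $i$,
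$$\sum_{c\text{ of type }i}|c|=\deg Z.\tag{1}$$

Any finite cover of $\Gamma(Z)$ pulls back to a $V$-cover, whose circuits are the elevations of those of $Z$. An elevation of $c$ of degree $m$ has period $m\beta(c)$.

Let $z$ be an edge of $Z$ over an edge $e$ of $T$, and let $l$ be a line through $e$. We write $c(z,l)$ for the circuit of the strand over $l$ through $z$. Because the action is free, the lines through $e$ correspond bijectively to the passages of circuits through the image of $z$ in $\Gamma(Z)$.

Suppose that $z$ and $z'$ both lie over $e$ and are in different $V$-orbits. To *join* them, cut $gz$ and $gz'$ at their midpoints and reglue crosswise, for every $g\in V$. The result is a $V$-cover of the same degree. We pass the name of each old edge to the new edge containing its initial half.

**Lemma 3.1.** *Suppose that the circuits $c(z',l)$, for $l$ through $e$, are distinct from each other and from all the circuits through $z$. Then the join splices each $c(z',l)$ into $c(z,l)$. The period of each resulting circuit is the sum of the periods of its constituents. All other circuits are unchanged.*

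*Proof.* Write $l=gA_i$ and $\beta'=\beta(c(z',l))$, and follow a strand of $c(z,l)$ over $A_i$. On reaching the midpoint of an edge $hg^{-1}z$, with $h\in E_i$, we now switch to $hg^{-1}z'$. By hypothesis, we meet no further cut until $\beta'hg^{-1}z'$, where we switch back to $\beta'hg^{-1}z$. So the detour runs once around $c(z',l)$ and displaces us by $\beta'$. Since $E_i$ is abelian, the displacements accumulated in one trip around the new circuit add. $\square$

Fix an edge $e_i$ of each $A_i$. A *port* is one of the $2k$ symbols $a=(i,\pm)$, and we put $e_a=e_i$. A *position* is a pair $(a,l)$, where $a$ is a port and $l$ is a line through $e_a$. Its type is the type of $l$.

A *gadget* $\Theta$ is a $V$-cover with some *marked* edges, lying in distinct $V$-orbits. Each marked edge is assigned to a port $a$ and lies over $e_a$. We require that every circuit be $c(z,l)$ for exactly one marked edge $z$ and line $l$. Each circuit thereby has a position. Let $\Theta(a,l)$ be the sum of the periods of the circuits in position $(a,l)$. A disjoint union of gadgets is a gadget.

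To *attach* $\Theta$ to a $V$-cover $Z=\Omega\times T$, choose a sheet $\omega_a\in\Omega$ for each port. Form $Z\sqcup\Theta$, and join each marked edge of port $a$, in turn, to the edge $(\omega_a,e_a)$. Lemma 3.1 applies at every step, because the circuits through an unused marked edge have not yet been touched. So the new circuits correspond to those of $Z$, and the effect on periods is as follows:
$$\text{for each position }(a,l),\text{ add }\Theta(a,l)\text{ to the period of }c((\omega_a,e_a),l).\tag{2}$$

The next proposition provides a standard gadget, together with variants that transfer an element $u_i$ from one circuit to another.

**Proposition 3.2.** *There are gadgets $\Theta_0,\dots,\Theta_k$, all of the same degree $\nu$, and elements $u_i\in E_i$ of positive size, such that:*

1. *for $1\le i\le k$, the difference $\Theta_i(a,l)-\Theta_0(a,l)$ is $u_i$ at the position $((i,+),A_i)$, is $-u_i$ at $((i,-),A_i)$, and is zero elsewhere;*
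2. *the sum $B_i$ of $\Theta_0(a,l)$ over all positions of type $i$ lies in $\mathbb Zu_i$, and $s(B_i)=\nu$;*
3. *each $\Theta_j$ has fewer than $\kappa\nu/2$ circuits.*

We will construct these from colourings. A *colouring* of a $V$-cover assigns to each circuit a position of the same type. An edge $z$ over $e_a$ is *matched at $a$* if $c(z,l)$ has colour $(a,l)$ for every line $l$ through $e_a$. A colouring is *good* if every circuit passes through a matched edge.

**Lemma 3.3.** *For every sufficiently large prime $p$, there is a $V$-cover with $|c|\ge p$ for all circuits $c$, which has a good colouring that remains good whenever a single circuit is recoloured.*

*Proof.* Let $\Lambda$ be the finite set of lines that contain some $e_i$. Sufficiently long translations along these lines freely generate a free group. By Marshall Hall's theorem, we may take this to be a free factor of a finite index free subgroup of $V$. Let $F$ be the normal core of that subgroup, and let $h_l$ generate the stabiliser of $l$ in $F$. The $h_l$, for $l\in\Lambda$, are linearly independent in $H_1(F;\mathbb Q)$. So they are independent in $H_1(F;\mathbb Z/p)$ for large $p$.

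Put $F_p=[F,F]F^p$ and $\Omega=V/F_p$. Every circuit of $\Omega\times T$ has $|c|\ge p$, because $h_{A_i}$ has order $p$ in $V/F_p$.

Fix a circuit $c$ and a position $(a,l)$ of the same type. Choose a strand $\{\omega\}\times l$ of $c$, and let $z_t=(h_l^t\omega,e_a)$ for $0\le t<p$. Then $c(z_t,l)=c$.

We claim that the circuits $c(z_t,l')$, as $t$ and $l'\ne l$ vary, are distinct from each other and from $c$. Suppose that $c(z_t,l')=c(z_{t'},l'')$, with $l'\ne l$. Then some $h\in h_l^{t'-t}F_p\subset F$ takes $l'$ to $l''$. So $h_{l'}$ is conjugate in $F$ to $h_{l''}^{\pm1}$, which forces $l'=l''$. Then $h$ is a power of $h_{l'}$, and independence modulo $p$ gives $t=t'$. This proves the claim.

Now colour the circuits independently and uniformly at random. Say that $z_t$ is *ready* if $c(z_t,l')$ has colour $(a,l')$ for all $l'\ne l$ through $e_a$. By the claim, these $p$ events are independent. Each has probability at least $\theta=r^{-r}$, where $r$ is the number of positions. The probability that fewer than two occur is at most $p(1-\theta)^{p-1}$.

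There are at most $rk|\Omega|$ pairs $(c,(a,l))$, and $|\Omega|$ is polynomial in $p$. So, for large $p$, some colouring has two ready edges for every pair. By the claim, recolouring one circuit spoils at most one of the two. If $c$ has colour $(a,l)$, then a ready edge for $(c,(a,l))$ is matched. $\square$

*Proof of Proposition 3.2.* Take $Z$ from Lemma 3.3, with $p>2k/\kappa$. Let $q$ be the factorial of the greatest number of edges in a circuit of $Z$.

We first turn any good colouring $\chi$ of $Z$ into a gadget. Select one matched edge from each $V$-orbit that contains one. A circuit $c$ of colour $(a,l)$ passes through selected edges $m_c$ times, where $m_c\geq 1$. At each of these passages, the edge is matched at $a$ and the line is $l$. Hence the passages all have the same sign with respect to the edge orientations.

Form the $q$-fold cyclic cover of $\Gamma(Z)$ that counts signed passages through selected edges. It consists of $q$ copies of $\Gamma(Z)$, cut open at these edges and glued cyclically. The circuit $c$ has $m_c$ elevations, each of degree $q/m_c$. Each crosses exactly once between any two consecutive copies. For each selected edge, mark the lift lying between the zeroth and first copies, and assign it to the port at which the edge is matched. This gives a gadget $\Theta_\chi$ of degree $q\deg Z$, with
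$$\Theta_\chi(a,l)=q\sum_{\chi(c)=(a,l)}\beta(c).$$

Choose a circuit $c_i$ of each type, and set $u_i=q\beta(c_i)$. Starting from the colouring in Lemma 3.3, give $c_i$ the colour $((i,\pm),A_i)$, and let $\Theta_i^\pm$ be the resulting gadget. Let $\Theta_0$ consist of $\prod_i s(u_i)$ copies of $\Theta_1^-\sqcup\dots\sqcup\Theta_k^-$. Obtain $\Theta_i$ by replacing one copy of $\Theta_i^-$ with $\Theta_i^+$.

Property (1) is immediate. We have $B_i\in\mathbb Zu_i$ because $E_i/\mathbb Zu_i$ has order $s(u_i)$. Equation (1) gives $s(B_i)=\nu$, and also shows that each $\Theta_j$ has at most $k\nu/p<\kappa\nu/2$ circuits. $\square$

These gadgets are fixed from now on. They allow us to correct a $V$-cover whose periods are right on average.

**Proposition 3.4.** *Let $\alpha_i\in E_i$, and let $Z$ be a non-empty $V$-cover. Suppose that, for each $i$ and each circuit $c$ of type $i$,*
$$\alpha_i=\beta(c)+|c|B_i+x_cu_i,$$
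*where the integers $x_c$ satisfy $|x_c|\le|c|/k$ and sum to zero over the circuits of each type. Then $V$ has a torsion-free subgroup $U$ of index $d\le(1+\nu)\deg Z$ such that:*

1. *$U\cap gE_ig^{-1}=g\langle\alpha_i\rangle g^{-1}$ for all $g\in V$ and all $i$;*
2. *the quotient of $U$ by the normal closure in $V$ of the $\alpha_i$ surjects onto a free group of rank at least $d/(1+\nu)$.*

*Proof.* Write $Z=\Omega\times T$, and let $I$ be an index set with $|I|=|\Omega|$. Let $t_i$ be the sum of the positive $x_c$ of type $i$. By (1), $t_i\le|\Omega|/k$. So we may choose disjoint subsets $I_i\subset I$ with $|I_i|=t_i$.

For each port $a=(i,\pm)$, choose a bijection $\omega_a\colon I\to\Omega$ that sends exactly $\max(\pm x_c,0)$ elements of $I_i$ into the $E_i$-orbit corresponding to $c$, for each $c$ of type $i$. This is possible because that orbit has $|c|$ elements and the $x_c$ sum to zero.

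For each $j\in I$, attach a gadget at the sheets $\omega_a(j)$. Use $\Theta_i$ if $j\in I_i$, and $\Theta_0$ if $j$ lies in no $I_i$. Call the result $Z'$. Its degree is $(1+\nu)|I|$.

Let $c$ have type $i$. For each position $(a,l)$ of type $i$, there are exactly $|c|$ indices $j$ with $c((\omega_a(j),e_a),l)=c$. So, if we had used $\Theta_0$ throughout, rule (2) would have added $|c|B_i$ to the period of $c$. The variants add a further $x_cu_i$. Hence every circuit of type $i$ in $Z'$ has period $\alpha_i$. The stabiliser of any sheet of $Z'$ is therefore torsion-free and satisfies conclusion (1).

It remains to find the free quotient. Let $\Delta_j$ be the quotient graph of the $j$th gadget, cut open at its marked edges, and let $\partial\Delta_j$ be the set of cut ends. Suppose that the gadget has $m$ circuits. These become $m$ paths with endpoints in $\partial\Delta_j$. There are at most $m$ marked edges, so Proposition 3.2(3) gives
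$$b_1(\Delta_j)\ge\kappa\nu-m>m.$$
Since $H^1(\Delta_j,\partial\Delta_j)\to H^1(\Delta_j)$ is onto, some integral relative class vanishes on all $m$ paths but not on some loop $\lambda_j$ in $\Delta_j$. Represent it by a map $(\Delta_j,\partial\Delta_j)\to(S^1,*)$.

The graph $\Gamma(Z')$ is assembled from the $\Delta_j$ and a cut-open copy of $\Gamma(Z)$ by gluing cut ends. Map it to a wedge of $|I|$ circles, sending $\Delta_j$ to the $j$th circle as above and everything else to the wedge point. Every circuit becomes null-homotopic.

By averaging, some component of $\Gamma(Z')$, corresponding to a subgroup $U$ of index $d$, contains at least $d/(1+\nu)$ of the loops $\lambda_j$. Their images are independent in the homology of the wedge. So the image of $U$ is a free group of rank at least $d/(1+\nu)$. Each $V$-conjugate of an $\alpha_i$ is represented, up to conjugacy in $U$, by a circuit. It therefore lies in the kernel. $\square$

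## 4. Subgroups of virtually free groups

We can now prove the algebraic form of our main results.

**Theorem 4.1.** *There is a constant $C$ with the following property. If $\alpha_i\in E_i$ and $s(\alpha_i)\ge C$ for all $i$, then $V$ has a torsion-free subgroup $U$ of index $d\le C\prod_i s(\alpha_i)$ such that:*

1. *$U\cap gE_ig^{-1}=g\langle\alpha_i\rangle g^{-1}$ for all $g\in V$ and all $i$;*
2. *the quotient of $U$ by the normal closure in $V$ of the $\alpha_i$ surjects onto a free group of rank at least $d/C$.*

*If $\alpha_i=n\gamma_i$ for fixed elements $\gamma_i\in E_i$ of positive size, then we may take $d\le Cn$, where $C$ now depends also on the $\gamma_i$.*

We need one starting cover for each residue class modulo the $u_i$. There are only finitely many classes, so no bound on the degrees of these covers is required.

**Lemma 4.2.** *There is a constant $s_0$ with the following property. If $\sigma_i\in E_i$ and $s(\sigma_i)\ge s_0$ for all $i$, then there is a $V$-cover $Z_0$ in which every circuit of type $i$ has period $\sigma_i$. Moreover, there are classes $\psi_i\in H^1(\Gamma(Z_0);\mathbb Z)$ such that $\psi_i(c)\ne0$ exactly when the circuit $c$ has type $i$.*

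*Proof.* The $E_i$ form an almost malnormal quasiconvex family, so $V$ is hyperbolic relative to them. Let $N$ be the normal closure of the $\sigma_i$, and let $\bar V=V/N$. By (F1), when $s_0$ is large, $\bar V$ is hyperbolic, $N\cap E_i=\mathbb Z\sigma_i$, and $N$ acts freely on $T$.

For each $N$-orbit of lines $l$, attach a polygon to $N\backslash T$ along $\mathrm{Stab}_N(l)\backslash l$. This gives a simply connected complex $Y$ on which $\bar V$ acts properly and cocompactly. A piece of $Y$ lifts to an overlap of two distinct lines, and so has bounded length. Hence $Y$ is a $C'(1/6)$ complex when $s_0$ is large.

We use Wise's results on such complexes [29]. The polygons embed. The arcs joining midpoints of opposite edges of polygons assemble into *walls*. Each wall is an embedded and quasi-isometrically embedded tree, meets each polygon in at most one arc, and separates $Y$ into two components.

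The walls are canonical, so $\bar V$ acts on the dual CAT(0) cube complex. This action is proper, because the wall pseudo-metric is equivalent to the path metric [29, 4]. It is cocompact, because $\bar V$ is hyperbolic and the walls are quasiconvex [27]. By [2] and [19], $\bar V$ has a torsion-free finite index subgroup $U_0$, and its quasiconvex subgroups are separable.

Fix a polygon $R$ of type $i$ and a wall $w$ crossing it. Delete from $w$ the interiors of its arcs in all polygons of type $i$. Let $w_0$ be the component containing one of the two points of $w\cap\partial R$. As $w$ is a tree, $w_0$ does not contain the other point. Choose a side of $w$, and let $\phi$ be the 1-cochain that counts signed crossings of $w_0$. Then $\phi(\partial R)=\pm1$, and $\phi$ vanishes on the boundary of every polygon whose type is not $i$.

Two translates of $w_0$ that cross a common edge coincide. So the stabiliser $J$ of $\phi$ in $U_0$ acts cocompactly on $w_0$. Since $w_0$ is a subtree of $w$, the group $J$ is quasiconvex, and hence separable.

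The elements $h\in U_0$ for which $hw_0$ meets $\partial R$ form finitely many cosets $hJ$. Choose a finite index subgroup $U_i\le U_0$ that contains $J$ and misses the other cosets in this list. The locally finite sum
$$\Phi_i=\sum_{hJ\in U_i/J}h\phi$$
is $U_i$-invariant. It takes the value $\pm1$ on $\partial R$, and vanishes on boundaries of polygons of other types.

Let $\bar U$ be a finite index normal subgroup of $\bar V$ contained in every $U_i$, and put $Z_0=(\bar V/\bar U)\times T$. This is a $V$-cover with the required periods. Its quotient graph is $\bar U\backslash Y^{(1)}$, and its circuits are the images of the polygon boundaries.

All $\bar V$-translates of $\Phi_i$ descend to this graph and vanish on circuits whose type is not $i$. Since $\bar V$ is transitive on polygons of type $i$, each circuit of type $i$ pairs non-trivially with some translate. Take $\psi_i$ to be a generic integer combination of the translates. $\square$

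*Proof of Theorem 4.1.* In each coset of $\mathbb Zu_i$ in $E_i$, fix a representative of size at least $s_0$. Let $\sigma_i$ be the representative of $\alpha_i$. There are finitely many possibilities for $(\sigma_1,\dots,\sigma_k)$, so our constants may depend on this tuple. Take $Z_0$ and $\psi_i$ from Lemma 4.2. Let $D$ be a positive common multiple of the $s(u_i)$ and of all the non-zero values $\psi_i(c)$.

Let $m_1,\dots,m_k$ be positive integers congruent to $1$ modulo $D$. Reducing $\psi_i$ modulo $m_i$ defines a $\prod_i(\mathbb Z/m_i)$-cover of $\Gamma(Z_0)$, and hence a $V$-cover $Z(m_1,\dots,m_k)$. A circuit of type $i$ in $Z_0$ maps to an element of order exactly $m_i$. So its elevations have period $m_i\sigma_i$, which is congruent to $\alpha_i$ modulo $u_i$. Note that the number of circuits of type $i$ in $Z(m_1,\dots,m_k)$ does not depend on $m_i$.

Put $n_i=s(\alpha_i)$ and $a_i=(1+\nu)s(\sigma_i)$. For large $n_i$, choose a positive $m_i^-\equiv1\pmod D$ such that, with $m_i^+=m_i^-+D$,
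$$a_im_i^-\le n_i<a_im_i^+.$$
Define weights
$$w_i^-=a_im_i^+-n_i,\qquad w_i^+=n_i-a_im_i^-.$$
These lie between $0$ and $a_iD$, and satisfy $w_i^-m_i^-+w_i^+m_i^+=Dn_i$.

Let $Z$ be the disjoint union, over all $\varepsilon\in\{+,-\}^k$, of $\prod_iw_i^{\varepsilon_i}$ copies of $Z(m_1^{\varepsilon_1},\dots,m_k^{\varepsilon_k})$. Then
$$\deg Z=D^k(\deg Z_0)\prod_i n_i.$$

We check the hypotheses of Proposition 3.4. Let $c$ have type $i$. Since $\beta(c)\equiv\alpha_i$ and $B_i\equiv0$ modulo $u_i$, there is an integer $x_c$ with $\alpha_i=\beta(c)+|c|B_i+x_cu_i$. Taking sizes,
$$x_c\,s(u_i)=n_i-(1+\nu)|c|=\begin{cases}w_i^+&\text{if }\beta(c)=m_i^-\sigma_i,\\-w_i^-&\text{if }\beta(c)=m_i^+\sigma_i.\end{cases}$$
The numbers of circuits of these two kinds are in the ratio $w_i^-:w_i^+$. So the $x_c$ of type $i$ sum to zero. They are bounded, whereas $|c|\to\infty$ as $n_i\to\infty$. Hence $|x_c|\le|c|/k$ once the $n_i$ are large, and Proposition 3.4 gives the required subgroup.

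Now suppose that $\alpha_i=n\gamma_i$. From a fixed finite list, choose $n_0\ge s_0$ congruent to $n$ modulo $\prod_is(u_i)$. Put $\sigma_i=n_0\gamma_i$, and define $Z_0$, $\psi_i$ and $D$ as before. For $m\equiv1\pmod D$, let $Z(m)$ come from the $m$-fold cyclic cover determined by $\psi_1+\dots+\psi_k$. Its circuits of type $i$ have period $m\sigma_i$, and their number is independent of $m$.

Define $m^\pm$ and $w^\pm$ as above, with $n$ in place of $n_i$ and $(1+\nu)n_0$ in place of $a_i$. Let $Z$ consist of $w^-$ copies of $Z(m^-)$ and $w^+$ copies of $Z(m^+)$. Its degree is $Dn\deg Z_0$. The two values of $x_cs(u_i)$ are now $s(\gamma_i)w^+$ and $-s(\gamma_i)w^-$. So Proposition 3.4 applies just as before. $\square$

## 5. Covers of orbifolds and Dehn fillings

We first explain how Theorem 4.1 produces covers. Let $G\to V$ be as in Theorem 2.1, and let $s_i\colon P_i\to\mathbb Z$ be the composition of $P_i\to E_i$ with $s$. Suppose that $\alpha_i\in P_i$ and that each $|s_i(\alpha_i)|$ is large. Changing the sign of $\alpha_i$ does not affect the filling, so we may apply Theorem 4.1 to the images $\bar\alpha_i\in E_i$.

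Let $X'\to X$ be the cover of degree $d$ corresponding to the preimage of $U$. It is a manifold, because $U$ is torsion-free and finite subgroups of $G$ inject into $V$.

Consider a boundary torus of $X'$ over $T_i$, and view its fundamental group as a subgroup of $P_i$. By Theorem 4.1(1), this is the preimage of $\mathbb Z\bar\alpha_i$. It contains $\alpha_i$ as a primitive element, since $\alpha_i$ maps to a generator of an infinite cyclic group. Filling all these tori along the classes $\alpha_i$ therefore gives a *manifold* that covers $X(\alpha_1,\dots,\alpha_k)$ with degree $d$.

By Theorem 4.1(2), the fundamental group of this manifold surjects onto a free group of rank $r\ge d/C$. Also, $d\ge[E_i:\mathbb Z\bar\alpha_i]=|s_i(\alpha_i)|$ for each $i$, and so we may assume that $r\ge2$. A subgroup of index $m$ in the free group then has rank at least $mr/2$. So, after multiplying the degree by a constant, we can make the rank exceed any prescribed constant multiple of $\max_i|s_i(\alpha_i)|$.

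**Theorem 5.1.** *Let $L$ be a hyperbolic link in a compact orientable 3-orbifold $O$. There is a constant $C$ such that, for every $n\ge C$, the orbifold $O(L,n)$ has a manifold cover of degree at most $Cn$ whose fundamental group surjects onto the free group of rank $n$.*

*Proof.* Let $X$ be the exterior of $L$, and apply Theorem 2.1 to the meridians $\gamma_i$. Then $s_i(\gamma_i)\ne0$ and $O(L,n)=X(n\gamma_1,\dots,n\gamma_k)$. The construction above, with the last assertion of Theorem 4.1, gives the cover. $\square$

**Theorem 5.2.** *There is a constant $C$ such that, whenever $\|\alpha_i\|\ge C$ for all $i$, the filling $X(\alpha_1,\dots,\alpha_k)$ has a manifold cover of degree at most $C\prod_i\|\alpha_i\|$ whose fundamental group surjects onto a free group of rank at least $\max_i\|\alpha_i\|$.*

*Proof.* Let $\xi=(\xi_1,\dots,\xi_k)$ be a tuple of unit vectors, with $\xi_i\in H_1(T_i;\mathbb R)$. If $\xi_i$ has rational direction, let $\gamma_i$ be a primitive class parallel to it. Otherwise, let $\gamma_i$ be any primitive class. Apply Theorem 2.1, and extend each $s_i$ linearly. The kernel of $s_i$ is a rational line that does not contain $\gamma_i$. So $s_i(\xi_i)\ne0$ in either case.

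Hence $\xi$ has a neighbourhood on which each $|s_i|$ is bounded above and away from zero. For tuples $(\alpha_1,\dots,\alpha_k)$ whose directions lie in this neighbourhood, $|s_i(\alpha_i)|$ is comparable to $\|\alpha_i\|$. The construction above proves the theorem for these tuples. By compactness, finitely many such neighbourhoods cover all directions. $\square$

**Corollary 5.3.** *For each $v$ there is a constant $C(v)$ with the following property. Let $M$ be a closed orientable hyperbolic 3-manifold of volume at most $v$, and let $\ell_1,\dots,\ell_m$ be the lengths of its primitive closed geodesics shorter than $\epsilon$. Then $\pi_1(M)$ has a subgroup of index at most $C(v)(\ell_1\cdots\ell_m)^{-1/2}$ that surjects onto $\mathbb Z*\mathbb Z$.*

*Proof.* By [2], each $\pi_1(M)$ has a finite index subgroup that surjects onto $\mathbb Z*\mathbb Z$. Let $d(M)$ be the least such index. If the corollary fails, there is a sequence of distinct manifolds of volume at most $v$ along which $d(M)(\ell_1\cdots\ell_m)^{1/2}\to\infty$. By the theorem of Jørgensen and Thurston [28], we may pass to a subsequence consisting of fillings $X(\alpha_1,\dots,\alpha_k)$ of one cusped manifold, with every $\|\alpha_i\|\to\infty$.

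Write $\alpha_i=(p_i,q_i)$ in a fixed basis. The $i$th core curve is eventually a geodesic of length
$$\frac{2\pi\,|\mathrm{Im}\,\tau_i|}{|p_i+q_i\tau_i|^2},$$
where $\tau_i$ converges to the modulus of the $i$th cusp [24]. This length is $O(\|\alpha_i\|^{-2})$, so it eventually occurs among the $\ell_j$. All the $\ell_j$ are less than one. Therefore $(\ell_1\cdots\ell_m)^{1/2}\prod_i\|\alpha_i\|$ is bounded, and Theorem 5.2 gives a contradiction. $\square$

No bound in terms of volume alone is possible. To see this, perform $1/q$ surgery on a hyperbolic knot in $S^3$, where $q$ is a large multiple of $d!$. In any action of the resulting group on at most $d$ points, the $q$th power of the longitude acts trivially. Hence so does the meridian, which normally generates the group. These manifolds have bounded volume, but have no non-trivial connected cover of degree at most $d$.

Two questions remain. The examples that force a product in Theorem 5.2 are orbifolds, and we do not know whether it can be replaced by $\max_i\|\alpha_i\|$ when all the $\alpha_i$ are primitive. We also do not know how fast $C(v)$ must grow with $v$.
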